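\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{A Short Proof that Guess \& Check Codes\\ Correct Localized Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Kas Hanna and El Rouayheb that Guess \& Check codes correct, with high probability, up to $w$ deletions lying in one unknown window of $w$ bits. We give a short proof that examines the difference between the message and a decoded guess. A guess near the deletions cannot produce a wrong message. A guess far from them passes the parity checks only if a sequence of fair bits takes one prescribed value. The proof applies to the original code and decoder, and it improves the bound on the probability of decoding failure by a factor of the field size. As a result, three parity symbols suffice where the original bound required four.
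\end{abstract}

\section{Introduction}
When a short passage of a file is edited, or a receiver briefly loses synchronization, the missing bits are close to one another but need not be consecutive. Such deletions are called \emph{localized}. Kas Hanna and El Rouayheb~\cite{KE} correct them by appending a few parity symbols to the message. Their decoder tries every location for the deletions and keeps the guesses that agree with the parities. The main task in the analysis is to show that a wrong message is rarely kept. In this paper, we give an elementary proof of this fact.

\subsection{Related work}
Codes for deletions go back to Levenshtein~\cite{L66}. Schoeny \emph{et al.}~\cite{Sch} treated localized deletions in windows of three or four bits. Guess \& Check (GC) codes were introduced in~\cite{GC} for a constant number of unrestricted deletions, and were adapted in~\cite{KE} to windows that grow with the message length $k$. Kas Hanna~\cite{GCplus} later extended the construction to insertions and substitutions, and analyzed it over a channel with independent edits.

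Another line of work asks for zero error. Bitar \emph{et al.}~\cite{Bitar} achieved redundancy $\log k+\cO(w\log^2(w\log k))$ for windows of size $w$. For fixed $w$, the redundancy was lowered by Ye, Sun, and Ge~\cite{YSG}, among others, and Ye and Ge~\cite{YG} recently reached $\log k+\cO_w(1)$. These works use different codes and do not give redundancy $\cO(w+\log k)$ for all $w=o(k)$. The only earlier proof of the main theorem of~\cite{KE} that we know is the original one, which adapts the counting method of~\cite{GC}.

\subsection{Contributions}
Our contributions are as follows. (i)~We prove the main result of~\cite{KE}, its Theorems~1 and~2, by a short and self-contained argument. (ii)~We divide the bound on the probability of failure by $2^\ell$, where $\ell$ is the number of bits in a parity symbol. (iii)~We show that the parities need only correct erasures in \emph{consecutive} blocks, so that plain interleaved sums may replace the maximum distance separable (MDS) code.

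The code, the buffer, the decoder, and the union bound over guesses are all due to~\cite{KE}. We also use the standard observation that a random string and a shift of it differ in independent fair bits; see~\cite{CJLW,LF} for related uses. Interleaving is the classical remedy for bursts of erasures. What is new here is the analysis of a single guess (Claim~\ref{claim}).

\subsection{Organization}
Section~\ref{sec:pre} fixes the model, and Section~\ref{sec:main} states the results. Section~\ref{sec:ex} shows the idea on an example. Section~\ref{sec:code} describes the encoder and the decoder. Section~\ref{sec:sim} compares our bound with published simulations, and Section~\ref{sec:proof} contains the proof.

\section{Preliminaries}
\label{sec:pre}
The message $\bu=u_1\ldots u_k$ is uniform on $\{0,1\}^k$ and is encoded into a codeword $\bx$ of $n$ bits. The channel deletes $\delta\le w$ bits of $\bx$, all within $w$ consecutive positions, and outputs $\by$. The deleted positions are arbitrary but independent of $\bu$. By conditioning on them, we may treat them as fixed. We write $F$ for the event that the decoder declares a failure.

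Bits are added modulo $2$, and logarithms are to base $2$. The code has a constant parameter $c\ge3$ and a chunking length $\ell$ with $w\le\ell<k$. We split the positions $1,\ldots,k$ into $m=\lceil k/\ell\rceil$ consecutive \emph{blocks} of $\ell$ positions, of which the last may be shorter.

A \emph{parity map} is a $GF(2)$-linear map $H:\{0,1\}^k\to\{0,1\}^{c\ell}$ with the following property.
\begin{itemize}
\item[(B)] If $H\be=\bzero$ and $\be$ vanishes outside at most $c$ consecutive blocks, then $\be=\bzero$.
\end{itemize}
We consider two such maps. In both, a short last block is padded with zeros.

\emph{MDS parities}~\cite{KE}. Each block is read as an element of $GF(2^\ell)$, and $H$ returns the $c$ parity symbols of a systematic $(m+c,m)$ MDS code. Property~(B) holds because this code has minimum distance $c+1$. A Cauchy matrix gives such a code whenever $2^\ell\ge m+c$~\cite[Ch.~11]{MS}.

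\emph{Interleaved parities.} For $r=1,\ldots,c$, the $r$th parity symbol is the bitwise sum of the blocks whose index is congruent to $r$ modulo $c$. Property~(B) holds because $c$ consecutive blocks enter different sums. This map exists for every $\ell$.

\section{Main Results}
\label{sec:main}
Both theorems hold for either choice of parities. With MDS parities, the code is the GC code of~\cite{KE}. In Theorem~\ref{thm:1}, $\log k$ is rounded up if it is not an integer.

\begin{theorem}[Small windows]
\label{thm:1}
Let $w=o(\log k)$ and $\ell=\log k$. For any $\delta\le w$ deletions in one window of size at most $w$, the GC decoder either returns the message or declares a failure. Moreover:
\begin{enumerate}
\item The redundancy is at most $(c+1)\log k+1$ bits.
\item Encoding takes $\cO(k\log k)$ operations, and decoding takes $\cO(k^2)$.
\item $Pr(F)\le k^{-(c-3)}/\log k$.
\end{enumerate}
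\end{theorem}

\begin{theorem}[Large windows]
\label{thm:2}
Let $w=\Omega(\log k)$, $w=o(k)$, and $\ell=w$. For any $\delta\le w$ deletions in one window of size at most $w$, the GC decoder either returns the message or declares a failure. Moreover:
\begin{enumerate}
\item The redundancy is $(c+1)w+1$ bits.
\item Encoding takes $\cO(kw)$ operations, and decoding takes $\cO(k^2)$.
\item $Pr(F)\le (k/w)\,2^{-w(c-2)}$.
\end{enumerate}
\end{theorem}

The corresponding bounds in~\cite{KE} are $k^{-(c-4)}/\log k$ and $(k/w)2^{-w(c-3)}$, so the original statements follow. Substituting $c\ge 3$ also gives the following, which~\cite{KE} obtains for $c\ge4$.

\begin{corollary}
\label{cor}
If $\ell\ge\log k$ in either theorem, then $Pr(F)\le1/\log k$ for every $c\ge3$.
\end{corollary}

\begin{remark}
The Cauchy construction is available for large $k$ whenever $\ell\ge\log k$. The range of Theorem~\ref{thm:2} also includes values such as $w=\frac12\log k$, for which $GF(2^w)$ is too small. Interleaved parities cover these values.
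\end{remark}

\emph{Comparison to the earlier proof:} The proof in~\cite{KE} conditions on the parities and bounds the probability of each possible decoded string. To do so, it counts the messages that lead to that string, by sorting their bits into fixed and free ones and bounding the number of solutions of a linear system over $GF(2^\ell)$. This count is carried out on an example and then generalized. The resulting bound is summed over an affine subspace.

We study instead the difference between the decoded string and the message. Its parities are zero, so no conditioning on the parities and no counting of messages is needed.

This also avoids a difficulty in~\cite{KE}, where conditioning on all $c$ parities is replaced by conditioning on the first two. That step is not valid in general. If all deletions lie in one interior block, then two guesses always pass the checks, whereas the step would make one of them unlikely to pass.

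\section{Example}
\label{sec:ex}
\begin{example}
Let $k=12$, $\ell=w=2$, and $c=3$, with interleaved parities. Suppose that $u_2$ and $u_3$ are deleted, which leaves $\bz=u_1u_4u_5\ldots u_{12}$. The mismatches $d_t=u_t+z_t$ are
\[
d_1=0,\qquad d_t=u_t+u_{t+2}\quad(2\le t\le10).
\]
The decoder erases two adjacent blocks and fills the others from the two ends of $\bz$. It then seeks a completion $\bv$ that has the right parities. Consider $\be=\bu+\bv$, whose parities must all be zero.

\emph{A near guess.} If blocks $2$ and $3$ are erased, then
\[
\be=(0\,d_2\mid **\mid **\mid 00\mid 00\mid 00).
\]
Only three consecutive blocks can be nonzero, so $\be=\bzero$ by~(B). The location is wrong, but no wrong message can result.

\emph{A far guess.} If blocks $5$ and $6$ are erased, then
\[
\be=(0\,d_2\mid d_3d_4\mid d_5d_6\mid d_7d_8\mid **\mid **).
\]
The first parity requires $(d_7,d_8)=(0,d_2)$. Now $d_7$ contains $u_9$ and $d_8$ contains $u_{10}$, and neither bit occurs in an earlier mismatch. Hence the guess passes with probability $1/4=2^{-(c-2)\ell}$.
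\end{example}

\section{Encoding and Decoding}
\label{sec:code}
We describe the scheme of~\cite{KE} and verify the facts about it that we need.

\subsection{Encoding}
The codeword consists of the message, a buffer of $w$ zeros and a one, and the parities $\bp=H\bu$:
\[
\bx=(\bu,\ 0^w1,\ \bp).
\]

\subsection{Decoding}
The length of $\by$ reveals $\delta$. If $\delta=0$, the decoder returns the first $k$ bits. Otherwise it takes three steps.

\subsubsection{Reading the buffer}
Let $\lambda=k+w+1-\delta$. The bit $y_\lambda$ was sent in position $\lambda+r$, where $r\in\{0,\ldots,\delta\}$ counts the deletions to its left. This position is in the buffer. Hence $y_\lambda=1$ exactly when $r=\delta$, that is, when all deletions precede the one in the buffer. In particular, $y_\lambda$ does not depend on $\bu$.

If $y_\lambda=0$, some deletion has position at least $k+w+1$. The message is then intact, and the decoder returns the first $k$ bits.

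If $y_\lambda=1$, the last $c\ell$ bits of $\by$ are $\bp$. Let $\bz$ be the first $k-\delta$ bits of $\by$. Then \emph{$\bz$ is $\bu$ with a fixed set $D$ of $\delta$ positions removed, and $D$ lies within $w$ consecutive positions.} This is clear if all deletions hit the message. If only $\delta'<\delta$ of them do, then the window meets the buffer, so these $\delta'$ lie among the last $w$ positions of $\bu$. The string $\bz$ further omits the last $\delta-\delta'$ surviving bits of $\bu$, which also lie among those positions because $\delta\le w$.

\subsubsection{Guessing and checking}
For $j=1,\ldots,m-1$, \emph{case $j$} treats blocks $j$ and $j+1$ as erased. A \emph{candidate} of case $j$ is a string $\bv\in\{0,1\}^k$ such that $H\bv=\bp$ and
\begin{equation}
\label{eq:cand}
v_t=\begin{cases}
z_t & \text{in the blocks before block $j$},\\
z_{t-\delta} & \text{in the blocks after block $j+1$}.
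\end{cases}
\end{equation}
The indices are in range because $\delta\le\ell$. By~(B), each case has at most one candidate.

The decoder of~\cite{KE} also discards a candidate unless its two erased blocks contain the unused bits of $\bz$ as a subsequence. This test only removes candidates, and $\bu$ passes it in any case whose erased blocks contain $D$. Our proof therefore holds with or without it.

\subsubsection{Deciding}
If all remaining candidates are equal, the decoder returns their common value. Otherwise it declares a failure.

\section{Comparison with Simulations}
\label{sec:sim}
Table~\ref{tab} sets the failure rates reported in~\cite{KE} beside the bound of Theorem~\ref{thm:2}. The bound of~\cite{KE} is trivial for $c=3$ and equals $1/\log k$ for $c=4$. The new bound is within a factor of five of every nonzero rate in the table.

\begin{table}[h]
\centering
\caption{Failure rates from~\cite{KE} ($\delta=w=\log k$, $10^5$ runs) and the bound of Theorem~\ref{thm:2}.}
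\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{$c=3$} & \multicolumn{2}{c|}{$c=4$}\\ \hline
$k$ & Observed & Bound & Observed & Bound\\ \hline
128 & 0.042 & 0.143 & $2.7\cdot10^{-4}$ & $1.1\cdot10^{-3}$\\
256 & 0.041 & 0.125 & $1.3\cdot10^{-4}$ & $4.9\cdot10^{-4}$\\
512 & 0.040 & 0.111 & $8.0\cdot10^{-5}$ & $2.2\cdot10^{-4}$\\
1024 & 0.038 & 0.100 & $5.0\cdot10^{-5}$ & $9.8\cdot10^{-5}$\\
2048 & 0.036 & 0.091 & $3.0\cdot10^{-5}$ & $4.4\cdot10^{-5}$\\
4096 & 0.034 & 0.083 & $0$ & $2.0\cdot10^{-5}$\\ \hline
\end{tabular}
\end{table}

\section{Proof of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}
\label{sec:proof}
We work with any $\ell\ge w$. The two theorems are the cases $\ell=\log k$ and $\ell=w$.

\subsection{Redundancy}
The parities and the buffer occupy $c\ell+w+1\le(c+1)\ell+1$ bits, with equality when $\ell=w$.

\subsection{Complexity}
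An arithmetic operation in $GF(2^\ell)$ costs $\cO(\ell^2)$ bit operations. Evaluating either parity map, and hence encoding, therefore costs $\cO(m\ell^2)=\cO(k\ell)$.

In each case, the decoder evaluates $H$ on the unerased blocks, solves two of the parity equations for the two erased blocks, and checks the other equations and any padding. The subsequence test and the comparison with the first candidate found are linear scans. Each case thus costs $\cO(k\ell)$. There are $m-1<k/\ell$ cases, so decoding costs $\cO(k^2)$.

\subsection{Probability of Decoding Failure}
We may assume that the decoder reaches the guessing step, since otherwise it returns $\bu$. Let $i$ and $i'$ be the blocks containing the first and the last position of $D$. As $w\le\ell$, we have $i'\in\{i,i+1\}$. Also,
\begin{equation}
\label{eq:true}
u_t=\begin{cases}
z_t & \text{in the blocks before block $i$},\\
z_{t-\delta} & \text{in the blocks after block $i'$}.
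\end{cases}
\end{equation}
So $\bu$ is the candidate of case $\min(i,m-1)$, whose erased blocks contain $D$. Hence the decoder never returns a wrong message, and it fails only if some case has a candidate other than $\bu$.

\begin{claim}
\label{claim}
For each $j$, the probability that case $j$ has a candidate other than $\bu$ is at most $2^{-(c-2)\ell}$.
\end{claim}

Given the claim, a union bound over the $m-1$ cases yields
\[
Pr(F)\le\frac{k}{\ell}\,2^{-(c-2)\ell},
\]
which is the bound in both theorems.

\subsection{Proof of Claim~\ref{claim}}
Suppose first that $j\ge i$, so that $j+1\ge i'$. Put $d_t=u_t+z_t$ for $1\le t\le k-\delta$. If $\bv$ is a candidate of case $j$, then by~\eqref{eq:cand} and~\eqref{eq:true} the difference $\be=\bu+\bv$ satisfies
\[
H\be=\bzero,\qquad
e_t=\begin{cases}
d_t & \text{before block $j$},\\
0 & \text{after block $j+1$}.
\end{cases}
\]

\emph{Near guesses: $j\le i+c-2$.} Since $\bd$ vanishes before block $i$, the string $\be$ vanishes outside blocks $i,\ldots,j+1$. These are at most $c$ blocks, so~(B) gives $\bv=\bu$.

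\emph{Far guesses: $j\ge i+c-1$.} Let $T$ be the set of $(c-2)\ell$ positions in blocks $j-c+2,\ldots,j-1$. Condition on the bits of $\bd$ before $T$. This fixes $\be$ outside the $c$ blocks $j-c+2,\ldots,j+1$, so by~(B) at most one value of $\be$ is compatible with $H\be=\bzero$. Since $\be$ and $\bd$ agree on $T$, a candidate can exist only if $\bd$ takes one prescribed value on $T$.

Every $t\in T$ lies after block $i$, and hence after the first deletion. Thus $d_t=u_t+u_s$, where $s>t$ is the original position of $z_t$. The earlier bits $d_1,\ldots,d_{t-1}$ involve only $u_1,\ldots,u_{s-1}$, so $d_t$ is a fair bit independent of them. The prescribed value therefore has conditional probability $2^{-|T|}=2^{-(c-2)\ell}$.

For $j<i$, read the same argument from right to left, with $d_t=u_t+z_{t-\delta}$ for $\delta<t\le k$. Now $\be$ vanishes before block $j$ and equals $\bd$ after block $j+1$, and $\bd$ vanishes after block $i'$. If $i'\le j+c-1$, then~(B) gives $\be=\bzero$. Otherwise let $T$ consist of blocks $j+2,\ldots,j+c-1$, and condition on the bits of $\bd$ after $T$. Again~(B) prescribes $\bd$ on $T$. These blocks precede block $i'$, so they have full length, and each $t\in T$ has $d_t=u_t+u_s$ with $s<t$. The bit $u_s$ occurs in none of $d_{t+1},\ldots,d_k$, and the same bound follows. \hfill$\square$

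\section{Conclusion}
The guarantee for GC codes in a single window follows from two facts: the parities determine any $c$ consecutive blocks from the others, and a misaligned copy of a random message differs from it in independent fair bits. Together they give a short proof with a sharper bound. We have not treated the extension to several windows in~\cite{KE}. It would be interesting to know whether the same approach sharpens that result too.

\end{document}
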